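\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\rH}{\widetilde{H}}

\title{A short proof of the shellability of $q$-matroid complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35, 05A30, 52B22}

\begin{document}

\begin{abstract}
Ghorpade, Pratihar and Randrianarisoa proved that the independent subspaces of a $q$-matroid form a shellable $q$-complex, with a shelling defined by tower decompositions. We derive this theorem, including the specified shelling, directly from the rank axioms. No basis exchange theorem is used, and the shelling condition is checked in one step. We also give a short deduction of the homology of these complexes.
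\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a shellable simplicial complex. In fact, for any order on the ground set, the lexicographic order on the bases is a shelling; see Bj\"orner \cite[\S7.3]{Bj}. Both notions in this statement have $q$-analogues, in which subspaces of $\Fq^n$ take the place of subsets. For shellable $q$-complexes we refer to Alder \cite{Alder}, and for $q$-matroids to Jurrius and Pellikaan \cite{JP}.

Ghorpade, Pratihar and Randrianarisoa \cite[Theorem 4.4]{GPR} proved that the $q$-complex of a $q$-matroid is shellable. They order the bases by means of tower decompositions, which are flags read off from echelon forms. Their proof starts from the basis exchange property of \cite{JP}, derives a dual exchange property by induction, and then compares the towers of four subspaces in a case analysis. Later, with Verdure and Wilson, they observed that the tower order can be described by set differences \cite[\S2.1]{GPRVW}. Pratihar, Randrianarisoa and Stokes \cite[\S4]{PRS} extended the shellability theorem to matroids in power lattices, a setting in which the atoms may be ordered arbitrarily.

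The aim of this note is a proof that needs neither exchange theorems nor any lattice framework. Suppose that a basis $A$ precedes a basis $B$, and let $w$ be the least vector lying in exactly one of them. We extend the independent space $(A\cap B)+\gen{w}$ to a basis \emph{inside} $B+\gen{w}$. Every such extension meets $B$ in a hyperplane, contains $A\cap B$, and precedes $B$. This is the whole shelling condition. The extension exists by a short induction on the rank axioms, and echelon forms are needed only to recognize the order as that of \cite{GPR}.

The statements proved here are known, and the contribution is the proof. Its model is the classical argument for matroids \cite{Bj}. The vector $w$ is the one selected in \cite{GPR}. The description of the order is that of \cite{GPRVW}, also used in \cite[\S2]{PRS}, and we prove it afresh. We have not compared our argument step by step with the proof of the more general theorem in \cite[\S4]{PRS}.

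Section~\ref{sec:prelim} contains the definitions and the extension lemma. Section~\ref{sec:order} identifies the tower order with a lexicographic order, and Section~\ref{sec:shell} proves the theorem. These three sections use only elementary linear algebra. Section~\ref{sec:hom}, on which the theorem does not depend, recovers the homology of uniform $q$-complexes found in \cite{GPR}.

\section{Preliminaries}\label{sec:prelim}

Let $E=\Fq^n$, where $q$ is a prime power and $n\ge1$. The span of a vector $x$ is written $\gen{x}$. A \emph{hyperplane} of a vector space is a subspace of codimension one.

\begin{defn}
A \emph{$q$-complex} on $E$ is a family of subspaces of $E$ that is closed under taking subspaces. Its maximal members are its \emph{facets}. It is \emph{pure of dimension $r$} if it is nonempty and every facet has dimension $r$. The $q$-complex \emph{generated} by subspaces $F_1,\dots,F_t$ consists of the subspaces contained in some $F_i$, and is written $\gen{F_1,\dots,F_t}$.
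\end{defn}

\begin{defn}
A \emph{$q$-matroid} is a pair $M=(E,\rho)$, where $\rho$ is an integer-valued function on the subspaces of $E$ such that, for all subspaces $A$ and $B$,
\begin{enumerate}
\item[(r1)] $0\le\rho(A)\le\dim A$;
\item[(r2)] $\rho(A)\le\rho(B)$ if $A\subseteq B$;
\item[(r3)] $\rho(A+B)+\rho(A\cap B)\le\rho(A)+\rho(B)$.
\end{enumerate}
The \emph{rank} of $M$ is $\rho(E)$. A subspace $A$ is \emph{independent} if $\rho(A)=\dim A$, and a \emph{basis} is an independent subspace of dimension $\rho(E)$. We write $\Delta_M$ for the family of independent subspaces.
\end{defn}

The next lemma is standard (compare \cite{JP}). It is all that we need to know about $q$-matroids.

\begin{lem}\label{lem:extend}
Let $(E,\rho)$ be a $q$-matroid and let $I$ be an independent subspace.
\begin{enumerate}
\item[{\rm(i)}] Every subspace of $I$ is independent.
\item[{\rm(ii)}] For every subspace $X\supseteq I$, there is an independent subspace $C$ with $I\subseteq C\subseteq X$ and $\dim C=\rho(X)$.
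\end{enumerate}
\end{lem}

\begin{proof}
(i) If $I=J\oplus K$, then (r3) and (r1) give $\dim I\le\rho(J)+\rho(K)\le\rho(J)+\dim K$. Hence $\rho(J)=\dim J$.

(ii) We use induction on $\dim X$. If $X=I$, take $C=I$. Otherwise write $X=Y\oplus\gen{x}$ with $I\subseteq Y$, and let $D$ be an independent subspace with $I\subseteq D\subseteq Y$ and $\dim D=\rho(Y)$. If $\rho(X)=\rho(Y)$, take $C=D$. If $\rho(X)>\rho(Y)$, take $C=D\oplus\gen{x}$. Then $C+Y=X$ and $C\cap Y=D$. Since $\rho(D)=\rho(Y)$, axiom (r3) gives $\rho(C)\ge\rho(X)$. Thus
\[
\dim C\ \ge\ \rho(C)\ \ge\ \rho(X)\ \ge\ \rho(Y)+1\ =\ \dim C,
\]
and equality holds throughout.
\end{proof}

The zero subspace is independent. So part (i), together with part (ii) for $X=E$, shows that $\Delta_M$ is a pure $q$-complex of dimension $\rho(E)$ whose facets are the bases of $M$.

\section{Lexicographic Orders and Tower Decompositions}\label{sec:order}

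We write $A\sd B=(A\setminus B)\cup(B\setminus A)$ for the symmetric difference of two sets.

\begin{defn}\label{def:lex}
Let $<$ be any total order on the set $E$. The associated \emph{lexicographic order} on subspaces is defined, for $A\ne B$, by
\[
A\prec B\iff \min(A\sd B)\in A.
\]
\end{defn}

This is a total order, since it is the dictionary order on the indicator functions of the subspaces, with $1$ placed before $0$.

We now recall the order of \cite[Definition 3.5]{GPR}. Choose a total order on $\Fq$ that begins with $0,1$, and let $<$ be the resulting dictionary order on $E=\Fq^n$. For a subspace $U$ of dimension $r$, take a generator matrix in row echelon form, and call its rows $u_1,\dots,u_r$ from bottom to top. The \emph{tower decomposition} of $U$ is the chain of subspaces $U_i=\gen{u_1}+\dots+\gen{u_i}$, with $U_0=\{\0\}$.

\begin{defn}
Let $U\ne V$ be subspaces of the same dimension, and let $e$ be the least index with $U_e\ne V_e$. Then $U$ precedes $V$ in the \emph{tower order} if $\min(U_e\setminus U_{e-1})<\min(V_e\setminus V_{e-1})$.
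\end{defn}

\begin{lem}[cf.\ {\cite[\S2.1]{GPRVW}}]\label{lem:tower}
On subspaces of a given dimension, the tower order is the lexicographic order associated with the dictionary order on $E$.
\end{lem}

\begin{proof}
A vector in $U_i\setminus U_{i-1}$ has its first nonzero entry in the pivot column of $u_i$, and this column moves left as $i$ grows. As $0$ is the least element of $\Fq$, each $U_i$ is therefore an initial segment of $(U,<)$. In particular, it does not depend on the chosen matrix.

Given $U\ne V$ and $e$ as above, put $W=U_{e-1}=V_{e-1}$. By the previous paragraph, the two vectors compared in the tower order are
\[
u=\min(U\setminus W)\quad\text{and}\quad v=\min(V\setminus W).
\]
They are distinct, since $W+\gen{u}=U_e\ne V_e=W+\gen{v}$. By symmetry, assume $u<v$. Then $u\notin V$, and $u$ is the least element of $(U\cup V)\setminus W$, a set that contains $U\sd V$. Hence $\min(U\sd V)=u\in U$, so $U$ comes first in both orders.
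\end{proof}

\section{Shellability of $q$-matroid complexes}\label{sec:shell}

\begin{defn}
A \emph{shelling} of a pure $q$-complex is an ordering $F_1,\dots,F_t$ of its facets such that, for each $j\ge2$, the $q$-complex $\gen{F_j}\cap\gen{F_1,\dots,F_{j-1}}$ is generated by a nonempty set of hyperplanes of $F_j$. A pure $q$-complex with a shelling is \emph{shellable}.
\end{defn}

The intersection in this definition is generated by the spaces $F_i\cap F_j$ with $i<j$. So a total order $\prec$ on the facets is a shelling as soon as it has the following property.
\begin{itemize}
\item[(S)] For all facets $A\prec B$, there is a facet $C\prec B$ such that $B\cap C$ is a hyperplane of $B$ containing $A\cap B$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $M$ be a $q$-matroid on $E$. For every total order $<$ on $E$, the lexicographic order on the bases of $M$ is a shelling of $\Delta_M$. In particular, $\Delta_M$ is shellable, and the tower order is a shelling of it.
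\end{thm}

\begin{proof}
We verify (S). Let $A\prec B$ be bases, and let $w=\min(A\sd B)$, so that $w\in A\setminus B$. The space $(A\cap B)+\gen{w}$ lies in $A$, so it is independent. The space $B+\gen{w}$ contains a basis, so it has rank $\rho(E)$. By Lemma~\ref{lem:extend}(ii), there is a basis $C$ with
\[
(A\cap B)+\gen{w}\ \subseteq\ C\ \subseteq\ B+\gen{w}.
\]
Now $B$ and $C$ are hyperplanes of $B+\gen{w}$, and they are distinct because $w\in C\setminus B$. Hence $B\cap C$ is a hyperplane of $B$, and it contains $A\cap B$. Moreover, $B\setminus C\subseteq B\setminus A$, so every element of $B\setminus C$ is greater than $w$. Since $w\in C\setminus B$, the least element of $B\sd C$ lies in $C$. That is, $C\prec B$.

This proves (S). The assertion about the tower order follows from Lemma~\ref{lem:tower}.
\end{proof}

\begin{rem}
Passing from $B$ to $C$ may bring in many vectors besides $w$, some of them smaller than $w$. Thus the towers of $B$ and $C$ may first differ at an earlier level than those of $A$ and $B$, a possibility treated as a separate case in \cite{GPR}. The proof above never locates this level. It uses only that $w$ is gained and that everything lost is greater than $w$.
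\end{rem}

\section{Homology of Shellable $q$-Complexes}\label{sec:hom}

The homology of uniform $q$-complexes was computed in \cite[Theorems 5.7 and 5.11]{GPR}. General shellable $q$-complexes were treated in \cite{GPRVW}, and the Euler characteristic of $q$-matroid complexes in \cite{JPR}. The results below belong to those papers. We include a short derivation, which attaches one facet at a time as in \cite[\S5]{GPR}, but works with any shelling.

For a nonempty $q$-complex $\Delta$, let $\Delta^\circ$ be the set of its nonzero members, with the topology whose open sets are the down-sets for inclusion. We use reduced singular homology over $\ZZ$, with $\rH_{-1}(\emptyset)=\ZZ$. With this convention, the reduced Mayer--Vietoris sequence \cite[\S2.2]{Hatcher} is exact for any cover by two open sets. If $F$ is a nonzero subspace, then $\gen{F}^\circ$ is contractible. Indeed, the only open set containing the point $F$ is the whole space, so the homotopy that is the identity at times less than $1$ and constantly $F$ at time $1$ is continuous.

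Define
\[
\chi(\Delta)=\sum_{A\in\Delta}(-1)^{\dim A}q^{\binom{\dim A}{2}}.
\]
The $q$-Pascal rule $\qbin{m}{k}=\qbin{m-1}{k-1}+q^k\qbin{m-1}{k}$ and induction on $k$ give
\begin{equation}\label{eq:pascal}
\sum_{i=0}^k(-1)^iq^{\binom i2}\qbin{m}{i}=(-1)^kq^{\binom{k+1}{2}}\qbin{m-1}{k}
\qquad(m\ge1,\ 0\le k\le m).
\end{equation}
Taking $k=m=\dim F$ shows that $\chi(\gen{F})=0$ for every nonzero subspace $F$.

\begin{thm}\label{thm:hom}
Let $\Delta$ be a shellable $q$-complex of dimension $r$. Then $\rH_p(\Delta^\circ)=0$ for $p\ne r-1$, and $\rH_{r-1}(\Delta^\circ)$ is free of rank $(-1)^r\chi(\Delta)$.
\end{thm}

\begin{proof}
Let $F_1,\dots,F_t$ be a shelling. We use induction on $r$ and, for fixed $r$, on $t$. If $r=0$, then $\Delta^\circ=\emptyset$ and $\chi(\Delta)=1$. If $r\ge1$ and $t=1$, then $\Delta^\circ$ is contractible and $\chi(\Delta)=0$. The assertion holds in both cases.

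Let $t\ge2$, and put $\Lambda=\gen{F_1,\dots,F_{t-1}}$ and $\Gamma=\Lambda\cap\gen{F_t}$. The facets of $\Gamma$ are hyperplanes of $F_t$. Any two of them meet in a hyperplane of each, so every ordering of them is a shelling. Thus the induction hypothesis applies to $\Lambda$ in dimension $r$ and to $\Gamma$ in dimension $r-1$. Since $\gen{F_t}^\circ$ is contractible, the Mayer--Vietoris sequence for $\Delta^\circ=\Lambda^\circ\cup\gen{F_t}^\circ$ shows that $\rH_p(\Delta^\circ)=0$ for $p\ne r-1$, and that
\[
0\longrightarrow\rH_{r-1}(\Lambda^\circ)\longrightarrow\rH_{r-1}(\Delta^\circ)\longrightarrow\rH_{r-2}(\Gamma^\circ)\longrightarrow0
\]
is exact. The outer groups are free, so the middle one is free of rank $(-1)^r(\chi(\Lambda)-\chi(\Gamma))$. Finally, $\chi(\Delta)=\chi(\Lambda)+\chi(\gen{F_t})-\chi(\Gamma)=\chi(\Lambda)-\chi(\Gamma)$.
\end{proof}

By Theorem~\ref{thm:main}, this applies to every $q$-matroid complex. In the uniform case the rank has a closed form.

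\begin{cor}
Let $0\le k\le n$, and let $\Delta$ consist of the subspaces of $E$ of dimension at most $k$. Then $\rH_p(\Delta^\circ)=0$ for $p\ne k-1$, and $\rH_{k-1}(\Delta^\circ)$ is free of rank $q^{k(k+1)/2}\qbin{n-1}{k}$. For the $q$-sphere, which is the case $k=n-1$, this rank is $q^{n(n-1)/2}$.
\end{cor}

\begin{proof}
Here $\Delta=\Delta_M$ for the uniform $q$-matroid $M$, whose rank function is $\rho(A)=\min(\dim A,k)$. Apply Theorems~\ref{thm:main} and~\ref{thm:hom}, and evaluate $\chi(\Delta)$ by \eqref{eq:pascal} with $m=n$.
\end{proof}

\end{document}
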